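\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\net}{\mathcal N}
\newcommand{\cmax}{\mathit{cmax}}
\newcommand{\eff}{\mathit{eff}}
\newcommand{\fir}{\mathit{fir}}
\newcommand{\qi}{q_{\mathit{init}}}
\newcommand{\qf}{q_{\mathit{fin}}}
\newcommand{\qe}{q_{\$}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Opt}{\mathit{OptCost}}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\Ack}{\mathbf F_\omega}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}

\title{Rewards and Deadlines in Priced Timed Petri Nets}
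\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A priced timed Petri net has unboundedly many tokens with real-valued ages,
and it pays for firing transitions and for storing tokens. Abdulla and Mayr
computed the optimal cost of reaching a control-state for non-negative prices.
Negative prices (rewards) make this problem undecidable, and so do exact
target markings.

We show that a deadline removes both obstacles, although it bounds neither the
number of steps nor the number of clocks. Computations may moreover be
constrained by any formula of metric monadic second-order logic. The whole set
of achievable costs is then an effectively ultimately periodic union of points
and intervals. The closed convex hull of the resource usages is a computable
integral polyhedron, and the trade-off between duration and cost is a
computable piecewise affine function. The associated decision problems are
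Ackermann-complete. With two cost constraints they become undecidable.

From this we derive that optimal costs with rewards are computable over
unbounded time, if the priced places are drained regularly and the profit that
remains to be made is bounded. Neither condition can be dropped, and the
theorem of Abdulla and Mayr follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
In a timed Petri net every token has a real-valued age, and every arc
constrains the ages of the tokens that use it. Such nets describe systems with
arbitrarily many jobs, messages or perishable goods, each with its own clock.
Their coverability problem is decidable \cite{AN01} and complete for the class
$\mathbf F_{\omega^{\omega^\omega}}$ \cite{HSS12}. Reachability of an exact
marking is undecidable \cite{VFC99}.

For timed automata \cite{AD94}, prices were introduced in \cite{ALP01,BFH01}.
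There, optimal costs are computable even if some prices are negative
\cite{BBBR07}, and there are related algorithms for bounded time Petri nets
\cite{BLPRS17}. Abdulla and Mayr added prices to unbounded timed Petri nets,
first in discrete time \cite{AM09} and then in continuous time \cite{AM13}.
They proved that the infimum of the costs of reaching a control-state is
computable for non-negative prices, and that negative prices lead to
undecidability.

The two undecidability results exclude many scheduling questions. A schedule
has to finish every job that it starts, which is an exact reachability
condition. It usually earns something, which is a negative price.

However, schedules also tend to have a deadline. Ouaknine, Rabinovich and
Worrell \cite{ORW09} showed that a bound on the elapsed time makes several
undecidable problems about timed automata and metric logics decidable. The
same restriction has been applied to hybrid automata \cite{BDG11} and to
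weighted timed games \cite{VO26}. All these models have a fixed number of
clocks. In a timed Petri net, a deadline does not bound the length of a
computation, the number of clocks, or the number of different clock values.

\paragraph{\bf Our contribution.}
We consider the computations of a timed Petri net that meet a deadline, empty
a given set of places, and satisfy a formula of metric monadic second-order
logic. Prices are arbitrary integers. Our main result
(Theorem~\ref{thm:main}) describes the costs of these computations.
\begin{enumerate}[(1)]
\item The closed convex hull of their usage vectors (firing counts and storage
times) is a computable integral polyhedron. This gives the best-case and
worst-case costs for all prices at once, including storage prices that depend
on the control-state.
\item If storage prices depend only on the place, as in \cite{AM13}, then the
exact set of costs is a computable, ultimately periodic union of integers and
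open unit intervals. In particular, one can decide whether the optimum is
attained.
\item The optimal cost is a computable piecewise affine function of the
duration.
\item The threshold and exact-cost problems are Ackermann-complete.
\end{enumerate}

We then remove the deadline. Theorem~\ref{thm:unbounded} computes optimal
costs with rewards over computations of any duration in which the priced
places return to a bounded content at bounded intervals. If there are other
places, whose contents are unrestricted, then it needs a bound on the
remaining profit. This theorem implies the main theorem of \cite{AM13}, and
extends it to transport arcs.

The hypotheses are needed. Under a deadline of one time unit, it is
undecidable whether two cost constraints can be met together. Thus the set of
usage vectors has a computable closed convex hull, while simple questions
about its planar projections are undecidable. (For timed automata, a
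combination of sufficiently many costs and rewards is undecidable
\cite{FSSW18}.) Without a deadline, even non-negative storage prices give
undecidability if they may depend freely on the control-state. This corrects a
remark in the conclusion of \cite{AM13}.

\paragraph{\bf Outline of the Techniques.}
Section~\ref{sec:model} defines the model. In Section~\ref{sec:fold} we cut
time into unit intervals and read these in parallel, as in \cite{ORW09}.
Specifications then become regular languages. The usage of a computation
becomes an average of integer vectors, obtained by sampling it once per time
unit. This is a form of the corner-point abstraction \cite{BFH01,BBBR07,AM13},
with a proof in the spirit of digitization \cite{HMP92}.

The difficulty is that unboundedly many tokens link the unit intervals, and
that the parallel reading may see a token consumed before it is created.
Sections~\ref{sec:barrier} and~\ref{sec:encode} show that the folded
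computations are nevertheless recognized by a vector addition system with a
single kind of zero test. Such systems already occur in \cite{AM13}, where
they simulate phases of infinitesimal duration. We analyze them with the
decomposition theorem of Guttenberg, Czerwi\'nski and Lasota \cite{GCL25}.
Section~\ref{sec:main} proves the main result.

In Section~\ref{sec:unbounded} the main result answers the queries of a
backward search over a well-quasi-order. The search follows the generalized
Valk--Jantzen construction and the phase construction of \cite{AM13}.
Section~\ref{sec:undec} contains the undecidability results.

\section{Priced Timed Petri Nets}\label{sec:model}

\subsection{Preliminaries}
The set $\N$ contains $0$. The intervals that label arcs and occur in formulas
are intervals of $\R_{\ge0}$ with ends in $\N\cup\{\infty\}$, and each finite
end may be open or closed. For a finite set $F$ of vectors, $\N F$ and
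$\cone(F)$ are the sets of its linear combinations with coefficients in $\N$
and in $\R_{\ge 0}$. A subset of $\Z^k$ is \emph{semilinear} if it is a finite
union of sets $y+\N F$. These are effectively the sets definable in Presburger
arithmetic. The semilinear subsets of $\Z$ are those that are ultimately
periodic in both directions. We write wqo for well-quasi-order and $\up{Y}$
for the upward closure of $Y$. The class $\Ack$ consists of the problems
solvable in Ackermannian time. It is closed under primitive recursive
reductions \cite{Sch16}.

\subsection{Nets and Computations}
A \emph{net} is a tuple $\net=(Q,P,P_s,T,\qi,\qf)$ with finite sets $Q$ of
control-states, $P$ of places and $T$ of transitions, a set $P_s\subseteq P$
of \emph{strict} places, and states $\qi,\qf\in Q$. Let
$P_\bot=P\cup\{\bot\}$. Each transition has a source state, a target state and
a finite list of \emph{arcs} $(p,I,p')$, where $I$ is an interval and
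$p,p'\in P_\bot$ are not both $\bot$.

The input, output and read arcs of \cite{AM13} are the arcs $(p,I,\bot)$,
$(\bot,I,p)$ and $(p,I,p)$. The remaining arcs are transport arcs, which move
a token without changing its age. We write $\eff_t(p)$ for the number of arcs
of $t$ that end in $p$ minus the number that start in $p$. We fix an integer
$\cmax\ge1$ that bounds all finite ends of intervals in $\net$.

A \emph{configuration} is a pair $(q,M)$, where $q\in Q$ and the marking $M$
is a finite multiset over $P\times\R_{\ge0}$. Its elements are tokens, each
with a place and an age. A \emph{timed step} adds the same positive real to
all ages. To \emph{fire} a transition from its source state, choose an age
$x\in I$ for each of its arcs $(p,I,p')$. Let $M^-$ be the multiset of the
resulting pairs $(p,x)$ with $p\ne\bot$, and $M^+$ that of the pairs $(p',x)$
with $p'\ne\bot$. Firing requires $M^-\le M$, and leads to the target state
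with marking $M-M^-+M^+$. A token that has age $x$ at time $\tau$ has
\emph{date} $\tau-x$. The date does not change during the life of the token.

A \emph{computation} is a finite sequence of steps that starts at time $0$. It
is \emph{accepted} if it leads from $(\qi,\emptyset)$ to a configuration with
state $\qf$ and no tokens on strict places. So $P_s=\emptyset$ gives
coverability and $P_s=P$ gives exact reachability. If an accepted computation
has duration $d$ and fires $t_1,\dots,t_n$ at times
$\tau_1\le\dots\le\tau_n$, then its \emph{trace} is the timed word
\[
(t_1,\tau_1)\cdots(t_n,\tau_n)(\$,d).
\]
The positions of a timed word are called \emph{events}. We regard $\$$ as a
transition without arcs from $\qf$ to a new state $\qe\notin Q$.

\subsection{Costs}
Let $J$ be the disjoint union of $T$, $Q$ and $Q\times P$, and let $\pi$ be a
computation of duration $d$. The vector $\fir(\pi)\in\N^J$ counts the firings
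of each transition and is zero outside $T$. Suppose that nothing fires at time
$\tau\in(0,d)$ and that the state at this time is $q$. Then $r(\tau)\in\N^J$
has entry $1$ at $q$, the number of tokens on $p$ at $(q,p)$ for each
$p\in P$, and $0$ elsewhere. For $\tau>d$ let $r(\tau)=0$. The \emph{usage} of
$\pi$ is
\[
u(\pi)=\fir(\pi)+\int_0^\infty r(\tau)\,d\tau .
\]
A \emph{price vector} is any $c\in\Z^J$, and the \emph{cost} of $\pi$ is
$c\cdot u(\pi)$. We call $c(t)$ a firing price and $c(q,p)$ a storage price.
The vector $c$ is \emph{uniform} if $c(q,p)$ does not depend on $q$, and we
then write $c(p)$. The positive result of \cite{AM13} concerns uniform vectors
$c\ge0$.

\subsection{Specifications}
A \emph{specification} is a sentence of monadic second-order logic over the
events of a timed word. The atomic formulas say that $e$ has label $t$, that
$e$ comes before $e'$, that $e$ belongs to a set, that $\tau_e\in I$, or that
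$\tau_{e'}-\tau_e\in I$. Here $\tau_e$ is the time of $e$. This logic contains
metric temporal logic with past and future, in the pointwise semantics. It
also expresses acceptance by a timed automaton without silent moves, and hence
rejection.

\subsection{The Time-Bounded Cost Problems}
An \emph{instance} consists of a net $\net$, a specification $\varphi$ and a
deadline $D\in\N$. A computation is \emph{admissible} if it is accepted, its
duration is at most $D$, and its trace satisfies $\varphi$. We study
\begin{align*}
U&=\{u(\pi)\mid \pi\text{ admissible}\},\qquad\qquad
\Sp(c)=\{c\cdot u\mid u\in U\},\\
V_c(d)&=\inf\{c\cdot u(\pi)\mid\pi\text{ admissible of duration exactly }d\},
\end{align*}
where $\inf\emptyset=+\infty$. We call $\Sp(c)$ the \emph{spectrum} of $c$.
Given an instance, a price vector $c$ and a rational $v$, the
\emph{Cost-Threshold} problem asks whether $\inf\Sp(c)\le v$. For uniform $c$,
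the \emph{Exact-Cost} problem asks whether $v\in\Sp(c)$.

Other initial and final markings with integer ages can be produced by a first
transition and consumed by a last one, which $\varphi$ forces to fire at times
$0$ and $d$. Rational constants are removed by scaling.

\subsection{A Running Example}
Take one control-state and one strict place $p$ with storage price $2$. The
transition $\mathit{buy}$ has the arc $(\bot,[0,0],p)$ and price $1$. The
transition $\mathit{sell}$ has the arc $(p,(1,2],\bot)$ and price $-3$. Let
$D=2$, and let $\varphi$ demand at least one sale. An item that is sold at age
$x$ costs $2x-2\in(0,2]$ in total, and any number of items can be held
together. So the spectrum is $(0,\infty)$, and its infimum is not attained.

\section{Computations in Folded Form}\label{sec:fold}
\noindent
Fix a net and a deadline $D$. A \emph{folded word} is a word
\[
x=x_0\,\#\,x_1\,\#\cdots x_m\,\#,\qquad
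x_j\in\bigl((T\cup\{\$\})\times\{0,\dots,D\}\bigr)^*,\quad m\ge 0 .
\]
A letter $(t,i)$ of $x_j$ lies in \emph{row} $i$ and \emph{column} $j$.
Columns may be empty. A \emph{grid} for $x$ is a sequence $f$ of reals
$0=f_0<f_1<\dots<f_{m+1}=1$. The \emph{unfolding} $x[f]$ is the timed word
with an event $(t,i+f_j)$ for each letter $(t,i)$ in column $j$. The events
are listed row by row, and within a row in their order in $x$.

Intervals have integer ends and $|f_j-f_{j'}|<1$. Hence, for all integers
$i,k$, all columns $j,j'$ and all intervals $I$,
\begin{equation}\label{eq:compare}
(i+f_j)-(k+f_{j'})\in I\quad\Longleftrightarrow\quad
i-k+\tfrac12\sgn(j-j')\in I .
\end{equation}
The next lemma is the argument of \cite{ORW09}, stated for timed words.

\begin{lem}\label{lem:spec}
Whether $x[f]$ satisfies a specification $\varphi$ does not depend on $f$. The
folded words for which it does form a regular language, and an automaton for
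it can be constructed in primitive recursive time.
\end{lem}
\begin{proof}
The events of $x[f]$ are the positions of $x$ that do not carry $\#$. Their
order in $x[f]$ is definable from their rows and their order in $x$. Two of
them are in the same column iff no $\#$ lies between them, so
$\sgn(j-j')$ is first-order definable in $x$. So is membership in column $0$.
By \eqref{eq:compare}, all timing atoms are therefore first-order definable in
$x$, independently of $f$. Thus $\varphi$ translates into a monadic
second-order sentence about $x$, and B\"uchi's theorem \cite{Buc60} applies.
\end{proof}

Now suppose that $x[f]$ is the trace of an accepted computation $\pi$, and fix
a column $j$. A letter in row $i'$ and column $j'$ \emph{precedes} $(i,j)$ if
$i'<i$, or if $i'=i$ and $j'\le j$. For $g\in(f_j,f_{j+1})$, these letters are
exactly the events before time $i+g$. Let $q_i$ be the target state of the
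last of these events, or $\qi$ if there is none. We write $\mathbf 1_a$ for
the unit vector of $a\in J$. If $q_i=\qe$ then $r(i+g)=0$, and otherwise
\begin{equation}\label{eq:sample}
r(i+g)=\mathbf 1_{q_i}+
\sum_{(t,i')\text{ preceding }(i,j)}\ \sum_{p\in P}\eff_t(p)\,\mathbf 1_{(q_i,p)} ,
\end{equation}
where letters are counted with multiplicity. Hence the \emph{corner}
\[
u^j(x)=\fir(\pi)+\sum_{i=0}^{D}r(i+g)\ \in\N^J
\]
depends only on $x$ and $j$.

\begin{lem}\label{lem:corner}
If $\pi$ is accepted and has trace $x[f]$, then
$u(\pi)=\sum_{j=0}^m(f_{j+1}-f_j)\,u^j(x)$.
\end{lem}
\begin{proof}
We have $\int_0^\infty r(\tau)\,d\tau=\int_0^1\sum_{i=0}^D r(i+g)\,dg$, and
the last integrand equals $u^j(x)-\fir(\pi)$ on $(f_j,f_{j+1})$.
\end{proof}

\subsection{The Running Example (cont.)}
Buy at times $0.2$ and $0.5$, sell at times $1.5$ and $1.9$, and stop. The
trace is $x[f]$ for $f=(0,0.2,0.5,0.9,1)$ and
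\[
x=\#\ (\mathit{buy},0)\ \#\ (\mathit{buy},0)(\mathit{sell},1)\ \#\
(\mathit{sell},1)(\$,1)\ \# .
\]
The four corners cost $0,2,2,0$, so the computation costs
$0.3\cdot2+0.4\cdot2=1.4$. The other grids for $x$ give all costs in $(0,2)$.

\section{Barrier Automata}\label{sec:barrier}

\begin{defi}
A \emph{barrier automaton} is a finite automaton with $\varepsilon$-moves and
finitely many counters over $\N$, some of which are declared \emph{tested}.
Every move adds a fixed integer vector to the counters and must keep them
non-negative. A move that reads $\#$ adds $0$, and is enabled only if all
tested counters are zero. A word is accepted if it labels a run from the
initial to the final state that starts and ends with all counters zero. The
set of accepted words is a \emph{barrier language}.
\end{defi}

Regular languages are barrier languages. Barrier languages are effectively
closed under intersection, because in a product both automata perform their
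tests on the same letter.

Fix two states of a barrier automaton, and take the pairs of counter vectors
that are connected by a run between these states. Intersect this relation with
a semilinear set and project it to some coordinates. The result is called a
\emph{section}. Sections are effectively closed under intersection with
semilinear sets.

An \emph{observer} $\mathcal O$ is a finite automaton with $\varepsilon$-moves
whose moves have weights in $\Z^k$. We write $\mathcal O(L)$ for the set of
total weights of its accepting runs on words of $L$.

\begin{lem}\label{lem:observer}
Let $L$ be a barrier language, $\mathcal O$ an observer and $\psi$ a
Presburger formula. Then
$\{y'\in\N^l\mid\exists y\in\mathcal O(L).\ \psi(y,y')\}$ is a section, and it
can be constructed in elementary time.
\end{lem}
\begin{proof}
Run $\mathcal O$ in parallel with the automaton for $L$. Accumulate the
positive and the negative parts of its weights in new untested counters $y^+$
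and $y^-$. Add $l$ untested counters $y'$ that never change. The semilinear
constraint says that all counters except $y'$ start at zero, that the original
counters end at zero, and that $\psi(y^+-y^-,y')$ holds at the end.
\end{proof}

If the tested counters are listed first, then a barrier automaton is a vector
addition system with nested zero tests. Reachability in these systems is
decidable \cite{Rei08}. We use the following stronger theorem, with the notion
``approximable'' of \cite{GCL25} written out.

\begin{thm}[{\cite[Theorem VI.4]{GCL25}}]\label{thm:gcl}
Given a section $X\subseteq\N^k$, one can compute in Ackermannian time
finitely many pairs $(E_l,F_l)$ of finite subsets of $\N^k$, with
$E_l\ne\emptyset$, such that:
\begin{enumerate}[\rm(1)]
\item $X\subseteq\bigcup_l\,(E_l+\N F_l)$.
\item Let $y\in E_l+\N F_l$ and $w=\sum_{a\in F_l}n_a a$ with integers
$n_a\ge1$. Then $y+nw\in X$ for all integers $n$ above a bound that is
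computable from $X$, $y$ and $w$.
\end{enumerate}
In particular, emptiness of sections is in $\Ack$.
\end{thm}

We need two consequences. Without zero tests, the first goes back to
Hauschildt and Jantzen \cite{HJ94}. The proof of the second uses the
saturation loop of \cite{VJ85,AM13}.

\begin{lem}\label{lem:sections}
Let $X\subseteq\N^k$ be a section.
\begin{enumerate}[\rm(1)]
\item If $k=1$, then $X$ is effectively semilinear.
\item One can compute finite sets $X_0\subseteq X$ and $F\subseteq\N^k$ such
that the closed convex hull of $X$ is $\conv(X_0)+\cone(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix $l$, and let $w$ be the sum of the elements of $F_l$. If $w=0$, then
$E_l+\N F_l$ is finite. Otherwise pick an element $y$ of $E_l+\N F_l$ in each
residue class modulo $w$ that this set meets. By Theorem~\ref{thm:gcl}(2), $X$
contains all numbers of these classes above a computable bound. So $X$ agrees
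with $\bigcup_l(E_l+\N F_l)$ above a computable bound. Below that bound we
test membership in $X$ directly.

(2) Let $F=\bigcup_lF_l$, and let $C$ be the closed convex hull of $X$. For
$a\in F_l$ and $n\ge1$, Theorem~\ref{thm:gcl}(2) shows that $C$ contains a ray
of direction $a+\frac1n\sum_{a'\in F_l}a'$. The recession cone of a nonempty
closed convex set is closed and contains the direction of every ray in the
set. So it contains $a$, and $C+\cone(F)\subseteq C$.

Start with $X_0=\emptyset$. The set $X\setminus(X_0+\N F)$ is a section. As
long as it is nonempty, find one of its elements by enumeration and add it to
$X_0$. Suppose that this produces an infinite sequence $y_1,y_2,\dots$. By
Theorem~\ref{thm:gcl}(1), infinitely many $y_i$ lie in one set $y+\N F$.
Dickson's lemma, applied to their coefficient vectors, gives $i<j$ with
$y_j\in y_i+\N F$. This contradicts the choice of $y_j$. So the loop ends, and
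then
\[
X\subseteq\conv(X_0)+\cone(F)\subseteq C .
\]
The set in the middle is closed and convex, so it equals $C$.
\end{proof}

\section{Encoding Folded Computations by Barrier Automata}\label{sec:encode}
\noindent
We first describe traces by conditions on individual tokens.

\begin{lem}\label{lem:tokens}
A timed word over $T\cup\{\$\}$ with non-decreasing times in $[0,D+1)$ is the
trace of an accepted computation iff the following conditions hold.
\begin{enumerate}[\rm(A)]
\item Its transitions form a path of control-states from $\qi$ to $\qe$.
\item There are a finite set $\Lambda$, dates
$s_\lambda\in[-\cmax-1,D+1)$ for $\lambda\in\Lambda$, and for every event an
injective assignment of its arcs to elements of $\Lambda$, such that:
\begin{enumerate}[\rm(B1)]
\item If the arc $(p,I,p')$ of event $e$ is assigned to $\lambda$, then
$\tau_e-s_\lambda\in I$.
\item For each $\lambda$, the arcs assigned to it, read as edges $p\to p'$ in
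the order of the events, form a possibly empty path from $\bot$ to an element
of $P_\bot\setminus P_s$.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
Given an accepted computation, name its tokens individually, let $\Lambda$ be
the set of names, and assign every arc to the token that uses it. The date of
a token is at most its creation time. A date below $-\cmax-1$ can be replaced
by $-\cmax-1$, since with either date the age exceeds $\cmax$ at all times
$\tau\ge0$.

Conversely, assume (A) and (B). After any prefix of the word, at time $\tau$,
let the marking contain a token $(p,\tau-s_\lambda)$ for each $\lambda$ whose
path so far ends in $p\ne\bot$. By (B1), (B2) and injectivity, every event is
a legal firing between these markings. The first marking is empty, and the
last has no tokens on $P_s$. By (A), $\$$ occurs exactly once, at the end and
in state $\qf$.
\end{proof}

Conditions (A) and (B2) speak about paths, whose edges appear in a folded word
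with the rows interleaved. Finite memory suffices to check them. Let $V$ be a
finite set, $o\in V$ and $O\subseteq V$. The \emph{checker} for $(V,o,O)$ is
the finite automaton with states
$(\alpha_0,\dots,\alpha_{D+1},\beta_0,\dots,\beta_D)\in V^{2D+3}$ that is
defined as follows.
\begin{itemize}
\item A state is initial if $\alpha_0=o$, $\alpha_{D+1}\in O$, and
$\beta_i=\alpha_i$ for all $i\le D$.
\item Reading an edge $v\to v'$ with row $i$ requires $\beta_i=v$ and sets
$\beta_i$ to $v'$.
\item A state is final if $\beta_i=\alpha_{i+1}$ for all $i\le D$.
\end{itemize}
An accepting run certifies that the edges of each row $i$ form a path from
$\alpha_i$ to $\alpha_{i+1}$. So the checker accepts a sequence of edges with
rows iff the edges, listed row by row, form a path from $o$ to $O$. The
\emph{control checker} is the checker for $(Q\cup\{\qe\},\qi,\{\qe\})$. The
\emph{token checker} is the one for $(P_\bot,\bot,P_\bot\setminus P_s)$.

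\begin{thm}\label{thm:encode}
Given $\net$ and $D$, one can construct in elementary time a barrier automaton
whose language $L_\net$ consists of folded words and has these properties.
\begin{enumerate}[\rm(1)]
\item For every $x\in L_\net$ and every grid $f$ for $x$, the word $x[f]$ is
the trace of an accepted computation.
\item The trace of every accepted computation of duration less than $D+1$ has
this form.
\end{enumerate}
\end{thm}
\begin{proof}
A \emph{profile} is a triple $(k,\eta,\xi)$, where
$k\in\{-\cmax-1,\dots,D\}$, $\eta\in\{-1,0,1\}$, and $\xi$ is a state of the
token checker. While column $j$ is read, it describes a token with date
$k+f_{j'}$ and $\eta=\sgn(j-j')$. The automaton has one counter for each
profile, as in the usual counting abstraction \cite{GS92}. We think of the
value of a counter as a number of \emph{units} with that profile. The tested
counters are those with $\eta=0$. The finite control holds a state of the
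control checker and runs the following program.
\begin{enumerate}[1.]
\item Choose an initial state of the control checker. Create any number of
units with profiles $(k,-1,\xi)$ in which $\xi$ is initial.
\item Change $\eta$ from $-1$ to $0$ in any number of units.
\item Repeat the following any number of times. Read a letter $(t,i)$, and
feed the edge from the source to the target of $t$, with row $i$, to the
control checker. For each arc $(p,I,p')$ of $t$, remove a unit $(k,\eta,\xi)$
such that $i-k+\eta/2\in I$ and the token checker has a move from $\xi$ to
some $\xi'$ on the edge $p\to p'$ with row $i$. When all these units have been
removed, put them back with the profiles $(k,\eta,\xi')$.
\item Change $\eta$ from $0$ to $1$ in any number of units. Read $\#$, and go
to step 2 or step 5.
\item Require that the control checker is in a final state. Remove any number
of units $(k,1,\xi)$ in which $\xi$ is final, and stop.
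\end{enumerate}

(1) Take an accepting run on $x$ and a grid $f$. Name the units created in
step 1, and follow them through the run, resolving choices between equal
profiles arbitrarily. Let $\Lambda$ be the set of names. All counters end at
zero, so each unit $\lambda$ is removed in step 5. Hence it changes from
$\eta=-1$ to $\eta=0$ at the start of exactly one column $j_\lambda$. The test
on $\#$ forces it to change to $\eta=1$ at the end of the same column. Thus
$\eta=\sgn(j-j_\lambda)$ while the letters of column $j$ are read.

Let $s_\lambda=k+f_{j_\lambda}$, where $k$ is the first component of the
profile of $\lambda$. Assign each arc to the unit that was removed for it in
step 3. For each event this is injective, since all removals come before all
insertions. Condition (B1) follows from \eqref{eq:compare}. The control
checker and the token checker of every unit accept, which gives (A) and (B2).
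Now apply Lemma~\ref{lem:tokens}.

(2) Take a trace, with $\Lambda$, dates and assignments as in
Lemma~\ref{lem:tokens}. Let $f_0<\dots<f_m$ list $0$ and the fractional parts
of all event times and all dates. Let $x_j$ list, in the order of the trace,
the letters $(t,i)$ for the events $(t,i+f_j)$. Then the trace is $x[f]$.
Write $s_\lambda=k_\lambda+f_{j_\lambda}$ with $k_\lambda\in\Z$.

By (A) and (B2), the control checker accepts the edges of $x$, and the token
checker accepts the edges assigned to any $\lambda$. In step 1, choose the
initial states of these accepting runs, and create one unit for each $\lambda$
with first component $k_\lambda$. Change its $\eta$ at the start and at the
end of column $j_\lambda$. In step 3, use the given assignments. The interval
conditions hold by (B1) and \eqref{eq:compare}. All tests succeed, and step 5
can remove all units. So $x\in L_\net$.
\end{proof}

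\section{The Main Result}\label{sec:main}

\subsection{The Lower Bound}

\begin{lem}\label{lem:lower}
The Cost-Threshold and Exact-Cost problems are $\Ack$-hard, even for $D=1$,
$P_s=\emptyset$ and uniform non-negative prices.
\end{lem}
\begin{proof}
It is $\Ack$-hard to decide whether an ordinary Petri net with control-states
can go from $(\qi,\emptyset)$ to $(\qf,\emptyset)$ \cite{CO21,Ler21}. Label
all arcs with $[0,\infty)$. Let all storage prices be $1$ and all other prices
$0$. Let $\varphi$ say that $\$$ occurs at time $1$ and all other events at
time $0$. The cost of an admissible computation is its final number of tokens.
Take $v=0$.
\end{proof}

\subsection{The Upper Bound}

\begin{thm}\label{thm:main}
Let an instance $(\net,\varphi,D)$ and a price vector $c\in\Z^J$ be given.
\begin{enumerate}[\rm(1)]
\item One can compute finite sets $X_0,F\subseteq\N^J$ such that the closed
convex hull of $U$ is $\conv(X_0)+\cone(F)$. In particular, $\inf\Sp(c)$ and
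$\sup\Sp(c)$ are computable elements of $\Z\cup\{\pm\infty\}$.
\item If $c$ is uniform, then one can compute semilinear sets
$S_0,S_1\subseteq\Z$ with
\[
\Sp(c)=S_0\cup\bigcup_{v\in S_1}(v,v+1).
\]
\item One can compute $V_c$ on $[0,D]$. It is given by a partition into
finitely many points and intervals with rational ends, on each of which $V_c$
is $+\infty$, $-\infty$, or affine with integer coefficients.
\item The Cost-Threshold and Exact-Cost problems are $\Ack$-complete.
\end{enumerate}
\end{thm}
\begin{proof}
Add to $\varphi$ the condition that $\$$ occurs at a time at most $D$. Let $L$
be the intersection of $L_\net$ with the regular language of
Lemma~\ref{lem:spec}. Then $L$ is a barrier language. The traces of admissible
computations are exactly the words $x[f]$ with $x\in L$ and $f$ any grid for
$x$. By Lemma~\ref{lem:corner},
\begin{equation}\label{eq:U}
U=\Bigl\{\,\sum_j\mu_j\,u^j(x)\ \Bigm|\ x\in L,\ \text{all }\mu_j>0,\
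\sum_j\mu_j=1\Bigr\},
\end{equation}
where $j$ ranges over the columns of $x$ and $\mu_j=f_{j+1}-f_j$.

There is an observer whose accepting runs on $x\in L$ choose a column $j$ and
have weight $u^j(x)$. It chooses $j$ by switching a bit at the $\#$ that
closes column $j$. At the start it guesses the states $q_0,\dots,q_D$ of
\eqref{eq:sample}. For each row it stores the last letter in that row, and the
last letter of that row in a column at most $j$. This suffices to verify the
guess at the end. Its first move has weight $\sum\mathbf 1_{q_i}$, summed over
the $i$ with $q_i\ne\qe$. A letter $(t,i')$ with $t\in T$ has weight
$\mathbf 1_t+\sum_{i,p}\eff_t(p)\mathbf 1_{(q_i,p)}$, where $i$ ranges over
the rows such that $q_i\ne\qe$ and the letter precedes $(i,j)$. These rows are
determined by the guess, the bit and $i'$. The other letters have weight $0$.
By \eqref{eq:sample} the total weight is $u^j(x)$. Two copies of this observer
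in parallel produce the pairs $(u^j(x),u^{j'}(x))$.

\smallskip\noindent{\bf (1)}
By Lemma~\ref{lem:observer}, the set $X$ of all corners of words in $L$ is a
section. By \eqref{eq:U}, $U\subseteq\conv(X)$ and $X$ lies in the closure of
$U$. So $U$ and $X$ have the same closed convex hull, and
Lemma~\ref{lem:sections}(2) computes it. If $X_0=\emptyset$, then
$U=\emptyset$. Otherwise $\inf\Sp(c)$ is $-\infty$ if $c\cdot a<0$ for some
$a\in F$, and is $\min_{y\in X_0}c\cdot y$ if not. For the supremum use $-c$.

\smallskip\noindent{\bf (2)}
Let $\sigma_j(x)=c\cdot u^j(x)\in\Z$. Call $x\in L$ \emph{flat} if all
$\sigma_j(x)$ are equal. By \eqref{eq:U}, a flat word contributes the single
cost $\sigma_0(x)$ to the spectrum. Any other word contributes the open
interval between its smallest and its largest $\sigma_j(x)$. So the claimed
equality holds for
\begin{align*}
S_1&=\{v\in\Z\mid\exists x\in L\ \exists j,j'.\ \sigma_j(x)\le v<\sigma_{j'}(x)\},\\
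S_0&=\{v\in\Z\mid\exists x\in L\ \exists j,j'.\ \sigma_j(x)<v<\sigma_{j'}(x)\}
\ \cup\ \{\sigma_0(x)\mid x\in L\text{ flat}\}.
\end{align*}

We show that the flat words form a barrier language. Since $c$ is uniform, a
transition $t$ from $q$ to $q'$ changes the cost rate $c\cdot r(\tau)$ by the
constant
\[
\Delta_t=c(q')-c(q)+\sum_{p\in P}c(p)\,\eff_t(p),
\]
which we call its \emph{jump}. The rate starts at $c(\qi)$ and is $0$ after
$\$$. So the jump of $\$$ is the integer that makes $c(\qi)$ plus the sum of
all jumps equal to zero. For $j\ge1$, the letters that precede $(i,j)$ but not
$(i,j-1)$ are those in row $i$ and column $j$. Summing over $i$ shows that
$\sigma_j(x)-\sigma_{j-1}(x)$ is the sum of the jumps in column $j$. Hence $x$
is flat iff the jumps sum to zero in every column $j\ge1$.

A barrier automaton checks this with two integer registers. Each register is
the difference of two counters, which may be decremented together at any time.
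The first register receives the jumps of all letters outside column $0$, and
its counters are tested. The second receives $c(\qi)$ and the jumps of all
letters, and its counters are untested. The jump of $\$$ is guessed by a loop
of $\varepsilon$-moves that add $1$ or $-1$ to the registers concerned. The
second register ends at zero iff the guess is right. In that case all tests
can be passed iff $x$ is flat. We intersect this language with $L$.

Now let $S$ be any of the three sets that occur in the definitions of $S_0$
and $S_1$. By Lemma~\ref{lem:observer}, $S\cap\N$ and $(-S)\cap\N$ are
sections. By Lemma~\ref{lem:sections}(1), $S$ is effectively semilinear.

\smallskip\noindent{\bf (3)}
For an integer $d$, add to $\varphi$ that $\$$ occurs at time $d$, and use
(1). For durations $k+\theta$ with $k\in\N$ and $0<\theta<1$, add to $\varphi$
that $\$$ occurs in $(k,k+1)$. For $x\in L$ let $j_\$\ge1$ be the column of
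$\$$. The duration of $x[f]$ is $k+\theta$ iff $\sum_{j<j_\$}\mu_j=\theta$.
Under this constraint, the infimum of the cost over all grids is
\[
\theta\min_{j<j_\$}\sigma_j(x)+(1-\theta)\min_{j'\ge j_\$}\sigma_{j'}(x).
\]
Let $X'$ be the set of pairs $(u^j(x),u^{j'}(x))$ with $x\in L$ and
$j<j_\$\le j'$. The observer can check this condition on $j$ and $j'$, so $X'$
is a section. Moreover, $V_c(k+\theta)$ is the infimum over $X'$ of the linear
form $\ell_\theta(y,y')=\theta\,c\cdot y+(1-\theta)\,c\cdot y'$.

Let $X_0'$ and $F'$ be given by Lemma~\ref{lem:sections}(2). If $X'_0$ is
empty, then the infimum is $+\infty$. Otherwise it is $-\infty$ for those
$\theta$ where $\ell_\theta$ is negative on some element of $F'$, and it is
the minimum of $\ell_\theta$ on $X'_0$ for all other $\theta$. At a fixed
integer vector, $\ell_\theta$ is affine in $\theta$ with integer coefficients.
The claim follows.

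\smallskip\noindent{\bf (4)}
Corners have integer costs, so $\inf\Sp(c)\le v$ iff some $y\in X$ has
$c\cdot y\le v$. By (2), $v\in\Sp(c)$ iff either $v\in S_0$, or $v\notin\Z$
and $\lfloor v\rfloor\in S_1$. So each problem reduces in primitive recursive
time to at most two emptiness tests for sections. The claim follows from
Theorem~\ref{thm:gcl} and Lemma~\ref{lem:lower}.
\end{proof}

Taking $c=0$ and negating the specification gives the following.

\begin{cor}
It is decidable whether all accepted computations of duration at most $D$
satisfy a given specification. This includes time-bounded model checking of
timed Petri nets against metric temporal logic and against timed automata.
\end{cor}

\section{Rewards in Unbounded Time}\label{sec:unbounded}
\noindent
In this section there is no deadline and no specification. We fix a net,
integers $K\ge0$ and $D\ge1$, and a price vector $c\in\Z^J$ with $c(q,p)=0$
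for all $p\notin P_s$.

\begin{defi}
A configuration is \emph{light} if it has at most $K$ tokens on strict places.
A computation is \emph{$(K,D)$-draining} if it can be cut into finitely many
consecutive pieces of duration at most $D$ that begin and end in light
configurations. A cut may split a timed step. We write $\Opt_{K,D}$ for the
infimum of the costs of the accepted $(K,D)$-draining computations.
\end{defi}

Nothing is assumed about the other places, or about the number of tokens
between two cuts.

\begin{thm}\label{thm:unbounded}
$\Opt_{K,D}$ lies in $\Z\cup\{\pm\infty\}$. It is computable in each of the
following cases.
\begin{enumerate}[\rm(a)]
\item All places are strict.
\item A number $B\in\N$ is given such that, in every accepted $(K,D)$-draining
computation, every suffix that starts in a light configuration costs at least
$-B$.
\end{enumerate}
\end{thm}

The proof needs three lemmas.

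\subsection{Windows}
A \emph{warp} is an increasing bijection $h$ of $\R$ with $h(0)=0$ and
$h(\tau+1)=h(\tau)+1$. For every integer $k$, the numbers $\tau-\tau'-k$ and
$h(\tau)-h(\tau')-k$ have the same sign. So applying $h$ to all times and
dates of a computation gives a computation with the same transitions. Pieces
of duration at most $D$ keep this property.

We extend the net by a strict place $z$. At each state $q$ we add a loop
$\mathit{tick}_q$ with the arcs $(z,[1,1],\bot)$ and $(\bot,[0,0],z)$. The
letters $P$ and $T$ still refer to the original net. A \emph{node} is a
configuration of the extended net that has exactly one token on $z$, of age in
$(0,1)$, and at most $K$ other tokens on strict places. A node is
\emph{initial} if it has state $\qi$ and no tokens outside $z$. It is
\emph{final} if it has state $\qf$ and no tokens on strict places other than
$z$.

A \emph{window} is a computation of the extended net that leads from a node to
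a node, has duration at most $D$, and fires nothing else at the time of a
tick. Its \emph{weight} is the sum of the firing prices of its transitions
from $T$, plus $c(q)+\sum_{p\in P}c(q,p)\,n_p$ for each tick, where $q$ is the
state and $n_p$ the number of tokens on $p$ at that tick. We write
$\gamma\xrightarrow{w}\gamma'$ if there is a window of weight $w$ from
$\gamma$ to $\gamma'$. A \emph{chain} is a sequence of consecutive windows
from an initial to a final node.

\begin{lem}\label{lem:chains}
$\Opt_{K,D}$ is the infimum of the total weights of chains. Under assumption
{\rm(b)}, the last $n$ windows of a chain have total weight at least $-B$, for
every $n$.
\end{lem}
\begin{proof}
Take an accepted draining computation with a choice of cuts. Call $g\in(0,1)$
\emph{generic} if no firing and no cut happens at a time in $\N+g$. The
\emph{sampled cost} of a piece at $g$ is the sum of its firing prices and of
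the rates $c\cdot r(\tau)$ at the times $\tau\in\N+g$ inside it.

Suppose that a chain starts with a token of age $1-g$ on $z$. It must tick
exactly at the times in $\N+g$, since otherwise the age on $z$ would exceed
$1$ forever. So chains correspond to accepted draining computations with cuts
and a generic $g$. The weights of the windows are the sampled costs of the
pieces.

As in Lemma~\ref{lem:corner}, the cost of a piece is the integral of its
sampled cost over $g\in(0,1)$. Hence, for every accepted draining computation,
some chain weighs no more than this computation costs.

Conversely, take a chain, with its computation and its value $g$. Choose
$0<g_1<g<g_2<1$ such that all numbers in $(g_1,g_2)$ are generic. Apply a warp
$h$ that maps $(g_1,g_2)$ onto $(\epsilon,1-\epsilon)$. The sampled cost of a
warped piece at $h(g')$ equals that of the original piece at $g'$. The latter
takes finitely many values and is constant on $(g_1,g_2)$. So, as
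$\epsilon\to0$, the cost of each warped piece tends to the weight of its
window. The warped computations are accepted and draining. Both claims follow.
\end{proof}

We use a variant of the usual order on regions \cite{AN01}. A token is
\emph{young} if its age is at most $\cmax$, and \emph{old} otherwise. For
nodes with the same control-state, let $\gamma\preceq\delta$ if there is an
injection from the tokens of $\gamma$ to those of $\delta$ such that:
\begin{itemize}
\item It preserves places, and its image contains all tokens of $\delta$ on
strict places.
\item It maps young tokens to young ones and old tokens to old ones.
\item For young tokens of ages $x,y$ and all integers $k$, it preserves the
signs of $x-k$ and $x-y-k$. (Only $|k|\le\cmax$ matters.)
\end{itemize}
The \emph{class} $[\gamma]$ is the set of $\delta$ with
$\gamma\preceq\delta\preceq\gamma$. Every class contains a node with rational
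ages, and $\preceq$ is decidable on such nodes. The initial nodes form one
class $[\gamma_{\mathit{init}}]$. The final nodes form the set
$\up{\gamma_{\mathit{fin}}}$, where $\gamma_{\mathit{fin}}$ has state $\qf$
and the single token $(z,1/2)$.

\begin{lem}\label{lem:order}
The relation $\preceq$ is a wqo on nodes. If $\gamma\preceq\delta$ and
$\gamma\xrightarrow{w}\gamma'$, then $\delta\xrightarrow{w}\delta'$ for some
$\delta'\succeq\gamma'$.
\end{lem}
\begin{proof}
Describe a node by five components. The first two are its state and its number
of tokens on strict places. The third is the multiset of the places of its old
tokens, and the fourth is the multiset of its young tokens of integer age. For
the fifth, group the other young tokens by the fractional parts of their ages,
sort the groups, and record each group as a multiset of pairs of a place and
an integer part. Compare the first two components, which have finite ranges,
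by equality. Compare multisets by inclusion and words by embedding. By the
lemmas of Dickson and Higman \cite{Hig52} this is a wqo. It is contained in
$\preceq$, so $\preceq$ is a wqo.

For the second claim, let $x'$ be the age in $\delta$ that is matched with the
age $x$ of a young token of $\gamma$. Consider the map given by $k\mapsto k$
and $k-x\mapsto k-x'$ for all $k\in\Z$. By the sign conditions it is well
defined and strictly increasing. Linear interpolation extends it to a warp,
which we apply to the window. The young tokens now start with their ages in
$\delta$. The old tokens are still old, and we give them their ages in
$\delta$ as well, which no interval can detect. Finally we add the unmatched
tokens of $\delta$ and never use them. They are not on strict places, so their
storage price is $0$.

This gives a window of weight $w$ from $\delta$ to some $\delta'$. At its end,
ages and differences of ages are differences of times and dates. The warp
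preserves their comparisons with integers, and tokens that were old remain
old. Hence $\gamma'\preceq\delta'$.
\end{proof}

A set of nodes is \emph{basic} if it is a Boolean combination of sets
$\up{\gamma}$, where $\gamma$ has rational ages, and of sets of the form ``at
most $n$ tokens''. Every class is basic, and every basic set is a union of
classes. For basic sets $\Phi,\Psi$ let
\[
W(\Phi,\Psi)=\inf\{w\mid\gamma\xrightarrow{w}\gamma'\text{ for some }
\gamma\in\Phi,\ \gamma'\in\Psi\}\ \in\Z\cup\{\pm\infty\}.
\]

\begin{lem}\label{lem:oracle}
$W(\Phi,\Psi)$ is computable.
\end{lem}
\begin{proof}
We build an instance whose spectrum is the set of weights in question, and
apply Theorem~\ref{thm:main}(1). Its net has the places $P\cup\{z\}$, all
strict. It has only firing prices, which are $0$ unless stated.

A window has at most $D$ ticks. A \emph{plan} $\ell$ is a list of at most $D$
states from $Q$, and it predicts the states at the remaining ticks. For a
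transition $t$ let
\[
\mathit{charge}(t,\ell)=\sum_{q\text{ in }\ell}\ \sum_{p\in P}c(q,p)\,\eff_t(p),
\]
where states are counted with multiplicity. The net has three stages.
\begin{itemize}
\item It first chooses a plan $\ell$ and stores it in its control-state. It
can then repeat transitions $\mathit{new}_p$, for $p\in P\cup\{z\}$, with the
arc $(\bot,[0,0],p)$ and price $\mathit{charge}(\mathit{new}_p,\ell)$. For
each $q$, a transition $\mathit{start}_q$ without arcs leads to the state
$(q,\ell)$.
\item A transition $t\in T$ from $q$ to $q'$ has a copy from $(q,\ell)$ to
$(q',\ell)$ with price $c(t)+\mathit{charge}(t,\ell)$. The transition
$\mathit{tick}_q$ has a copy from $(q,q\ell)$ to $(q,\ell)$ with price $c(q)$.
From $q$ with the empty plan, a transition $\mathit{stop}_q$ without arcs
leads to the final state.
\item For $p\in P\cup\{z\}$, the final state has a loop $\mathit{young}_p$
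with the arc $(p,[\cmax,\cmax],\bot)$ and a loop $\mathit{old}_p$ with the arc
$(p,(\cmax,\infty),\bot)$.
\end{itemize}
The specification says that $\mathit{start}$ occurs at time $\cmax+1$ and that
$\mathit{stop}$ occurs at most $D$ later. It says that all $\mathit{old}$
events are simultaneous with $\mathit{stop}$, and that no other event is
simultaneous with a tick. The deadline is $2\,\cmax+1+D$.

The tokens present at $\mathit{start}$ correspond bijectively to the
$\mathit{new}$ events $e$, and have ages $\tau_{\mathit{start}}-\tau_e$. All
places are strict, so the tokens present at $\mathit{stop}$ correspond
bijectively to the $\mathit{old}$ and $\mathit{young}$ events. An
$\mathit{old}$ event stands for an old token. A $\mathit{young}$ event $e$
stands for a young token of age $\cmax-(\tau_e-\tau_{\mathit{stop}})$. Thus
places, youth and the signs in the definition of $\preceq$ are definable on
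the trace. We can therefore add first-order conditions which say that the
configurations at $\mathit{start}$ and $\mathit{stop}$ are nodes in $\Phi$ and
$\Psi$.

The second stage of an admissible computation is now a window from $\Phi$ to
$\Psi$. The number of tokens on $p$ at a tick is the sum of $\eff_t(p)$ over
all earlier transitions $t$. Each of these was charged $c(q,p)\,\eff_t(p)$ for
this tick. So the cost of the computation is the weight of the window.

Conversely, take a window from $\Phi$ to $\Psi$. Change the initial ages of
its old tokens to $\cmax+1$. This changes neither its weight nor the classes
of its two ends. The first stage can then produce its first node, with the
right plan, and the third stage can consume its last node within time $\cmax$.
\end{proof}

\subsection{Computing the Optimal Cost}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Weights are integers, so the first claim follows from Lemma~\ref{lem:chains}.

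\smallskip\noindent{\bf Case (a).}
Here $\preceq$ is an equivalence. Nodes have at most $K+1$ tokens, so every
class contains a node whose ages are multiples of $1/(K+2)$ and at most
$\cmax+1$. Form the finite graph on the classes that has an edge of weight
$W(\Phi,\Psi)$ from $\Phi$ to $\Psi$ whenever this is less than $+\infty$.
Every chain follows a path in this graph. By Lemma~\ref{lem:order}, any
windows chosen along a path from the initial to the final class can be
replaced by consecutive windows of the same weights. So $\Opt_{K,D}$ is the
infimum of the weights of such paths. It is $-\infty$ if one of them contains
an edge of weight $-\infty$ or a negative cycle. Otherwise it is the weight of
a shortest path, or $+\infty$ if there is no path.

\smallskip\noindent{\bf Case (b).}
We first decide whether $\Opt_{K,D}\le v$ for an integer $v\ge-B$. Consider
pairs $(\gamma,a)$ of a node and an integer $a\le v+B$, the weight accumulated
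so far. Let $(\gamma,a)\sqsubseteq(\delta,a')$ if $\gamma\preceq\delta$ and
$a'\le a$. This is a wqo, because $a$ is bounded above. A pair $(\gamma,a)$ is
\emph{good} if some sequence of windows of total weight at most $v-a$ leads
from $\gamma$ to a final node. By Lemma~\ref{lem:order}, the good pairs form
an upward closed set.

We maintain a finite set $Y$ of good pairs with rational ages, starting from
$\{(\gamma_{\mathit{fin}},v)\}$. A pair $(\gamma,a)$ is \emph{missing} if it
is not in $\up{Y}$ and
\[
a+W([\gamma],\up{\delta})\le a'\quad\text{for some }(\delta,a')\in Y .
\]
Missing pairs are good, again by Lemma~\ref{lem:order}. The set
$\Phi_a=\{\gamma\mid(\gamma,a)\notin\up{Y}\}$ is basic. A missing pair with
second component $a$ exists iff $a+W(\Phi_a,\up{\delta})\le a'$ for some
$(\delta,a')\in Y$. Let $a_{\min}$ be the least second component in $Y$. Only
finitely many $a$ exceed $a_{\min}$. For $a\le a_{\min}$ we have
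$\Phi_a=\Phi_{a_{\min}}$, so some such $a$ qualifies iff
$W(\Phi_{a_{\min}},\up{\delta})<+\infty$ for some $(\delta,a')\in Y$. By
Lemma~\ref{lem:oracle} we can therefore decide whether a pair is missing from
$Y$. If so, we find one with rational ages by enumeration and add it. The loop
ends because $\sqsubseteq$ is a wqo.

We claim that, at the end, $\Opt_{K,D}\le v$ iff
$(\gamma_{\mathit{init}},0)\in\up{Y}$. If this pair is in $\up{Y}$, then it is
good, and Lemma~\ref{lem:chains} applies. Conversely, take a chain through
nodes $\gamma_0,\dots,\gamma_n$ with total weight at most $v$. Let $a_i$ be
the weight of its first $i$ windows. By Lemma~\ref{lem:chains},
$a_i\le v+B$. We have $(\gamma_n,a_n)\in\up{Y}$. If
$(\gamma_{i+1},a_{i+1})\in\up{Y}$, then $(\gamma_i,a_i)\in\up{Y}$, since
otherwise it would be missing. So $(\gamma_0,0)\in\up{Y}$, and $\gamma_0$ is
in the class of $\gamma_{\mathit{init}}$. This proves the claim.

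To compute the value, first run the test with $c=0$ and $B=v=0$. This decides
whether an accepted draining computation exists. If one does, then
$\Opt_{K,D}$ is an integer and is at least $-B$, because the initial
configuration is light. We find it by trying $v=-B,-B+1,\dots$.
\end{proof}

The next corollary contains the main theorem of \cite{AM13}, which is the case
of uniform prices and no transport arcs.

\begin{cor}\label{cor:am}
Let $P_s=\emptyset$, and let $c\ge0$ be any price vector in which the storage
price of each place is either positive in all states or zero in all states.
Then the infimum of the costs of all accepted computations is computable.
\end{cor}
\begin{proof}
Every computation is $(0,1)$-draining, so Theorem~\ref{thm:unbounded}(b) with
zero prices decides whether an accepted computation exists. Assume that one
does. Add a new final state with the same prices as $\qf$. It is entered from
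$\qf$ for free and has free loops that delete tokens. Declare the places with
positive storage prices strict. Since $c\ge0$, the infimum does not change,
and (b) holds with $B=0$.

Let $v\in\N$, and take an accepted computation of cost less than $v+1$. Every
interval $[i,i+1]$ within its duration contains a moment with at most $v$
tokens on strict places. So the computation is $(v,2)$-draining. Hence the
infimum is at most $v$ iff $\Opt_{v,2}\le v$, and in that case the two are
equal. We compute $\Opt_{v,2}$ for $v=0,1,\dots$ until this happens.
\end{proof}

\section{Undecidability Results}\label{sec:undec}
\noindent
We reduce from the halting problem for Minsky machines with two counters,
started at zero \cite{Min67}. The counters are represented by places $x_1$ and
$x_2$. Unless stated otherwise, intervals are $[0,\infty)$ and prices are $0$.
To force the time between two transitions into an interval $I$, the first
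creates a token of age $0$ on an auxiliary place and the second consumes it
with interval $I$. No reduction uses a specification.

\begin{thm}\label{thm:two}
Given a net and two uniform price vectors $c_1\ge0$ and $c_2$, it is
undecidable whether some accepted computation $\pi$ of duration at most $1$
satisfies $c_1\cdot u(\pi)\le1$ and $c_2\cdot u(\pi)\le0$.
\end{thm}
\begin{proof}
The two constraints will certify a product, which is then used to check zero
tests by the technique of multiplication triples \cite{CLLLM21,CO21,Las22}.

All places are strict. The net has two stages, each of duration $0$, with an
arbitrary delay $\tau$ between them. The first stage uses loops to put $b\ge1$
tokens on a place $s$, $n$ tokens on a place $\mathit{tests}$ and $m$ tokens
on a place $\mathit{fuel}$, for arbitrary $b,n,m$. In $c_1$, the place $s$ has
storage price $1$. In $c_2$, the loop that adds a token to $\mathit{tests}$
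has price $2$, and $\mathit{fuel}$ has storage price $-1$. In an accepted
computation the net is empty before the first stage and after the second. So
the constraints are $b\tau\le1$ and $2n\le m\tau$. They imply $m\ge2nb$, and
if $m=2nb$ then they hold for $\tau=1/b$.

The second stage simulates the machine and keeps $x_1+x_2+s=b$. An increment
moves a token from $s$ to $x_i$, and a decrement moves one back. A zero test
of $x_1$ consumes a token from $\mathit{tests}$ and then runs four loops, one
after the other, which move tokens
\[
x_2\to x_1,\qquad s\to x_2,\qquad x_2\to s,\qquad x_1\to x_2 .
\]
Every move consumes a token from $\mathit{fuel}$. Zero tests of $x_2$ are
symmetric. In the halting state, the tokens on $x_1$, $x_2$ and $s$ can be
deleted.

Suppose that a test of $x_1$ starts with $(x_1,x_2,s)=(a_1,a_2,a_3)$. The
first two loops make at most $a_2+a_3=b-a_1$ moves, and the last two make at
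most $b$. If the total is $2b$, then $a_1=0$ and every loop is run to
exhaustion. The contents are then $(a_2,a_3,0)$ after two loops and
$(0,a_2,a_3)$ at the end. So a test uses at most $2b$ units of fuel, and a
test that uses exactly $2b$ is faithful. If $a_1=0$, then it can use exactly
$2b$.

An accepted computation that meets both constraints uses all $m\ge2nb$ units of
fuel in at most $n$ tests. So all its tests are faithful, and the machine
halts. Conversely, if the machine halts, let $b\ge1$ bound the sum of its
counters, let $n$ be its number of zero tests, and take $m=2nb$ and
$\tau=1/b$.
\end{proof}

\begin{thm}\label{thm:state}
The following problems are undecidable for nets with $P_s=\emptyset$ and
non-negative price vectors that need not be uniform.
\begin{enumerate}[\rm(1)]
\item Is there an accepted computation of duration at most $1$ and cost $0$?
\item Is the infimum of the costs of all accepted computations equal to $0$?
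\end{enumerate}
\end{thm}
\begin{proof}
Increments and decrements add and remove tokens, and the halting state is
final. A zero test of $x_i$ passes through a new state in which $x_i$ has
storage price $1$. The time spent in this state is forced into an interval
$I$.

For (1) take $I=(0,1]$. A computation has cost $0$ iff all its tests are
faithful, and any finite number of tests fits into one time unit. For (2) take
$I=[1,1]$. Then faithful computations cost $0$ and all others cost at least
$1$.
\end{proof}

Part (1) shows that Theorem~\ref{thm:main}(2) needs uniform prices, although
the infimum is computable without them. Part (2) concerns the suggestion in
the conclusion of \cite{AM13} that its result carries over to storage prices
that depend on the control-state. This fails in general. It holds under the
condition of Corollary~\ref{cor:am}, which covers the example given there.

\begin{prop}
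Theorem~\ref{thm:unbounded} fails if the infimum is taken over all accepted
computations, even when {\rm(a)} and {\rm(b)} both hold. It also fails for
draining computations if neither {\rm(a)} nor {\rm(b)} is assumed.
\end{prop}
\begin{proof}
It is undecidable whether $(\qf,\emptyset)$ is reachable from
$(\qi,\emptyset)$ \cite{VFC99}. For completeness we give the argument in our
model. Increments create tokens of age $0$. Decrements, and the deletions in
the halting state, consume tokens of age $0$. A zero test of $x_1$ waits
exactly one time unit, and then has a loop that replaces tokens of age $1$ on
$x_2$ by tokens of age $0$. Tests of $x_2$ are symmetric. A token that lies on
the tested place has age at least $1$ afterwards, and age at least $2$ at any
later opportunity for replacement. So it is never removed. Hence the empty
marking is reachable in the halting state iff the machine halts.

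For the first claim, take $P_s=P$ and $c=0$. For the second, take
$P_s=\emptyset$, the firing prices $c(t)=\sum_p\eff_t(p)$, and no other
prices. Every computation is then $(0,1)$-draining, and an accepted one costs
its final number of tokens. In both cases the infimum is $0$ iff
$(\qf,\emptyset)$ is reachable.
\end{proof}

\section{Conclusion and Extensions}
\noindent
Under a deadline, priced timed Petri nets can be analyzed exactly in the
presence of rewards, exact targets and metric specifications. The folded
computations form a barrier language, and their costs are averages of integer
weights that a finite automaton can accumulate. The same analysis gives
optimal costs over unbounded time for draining computations, and with them the
known result for non-negative prices.

Theorem~\ref{thm:two} rules out two general cost constraints on one
computation. Several prices can still be treated in expectation. If a
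computation is drawn from a finitely supported distribution, then the expected
usage ranges over $\conv(U)$, and Theorem~\ref{thm:main}(1) gives the closure
of this set.

Some questions remain. We have given complexity bounds only for the decision
problems of Theorem~\ref{thm:main}(4), and not for the construction of the
polyhedron or for Theorem~\ref{thm:unbounded}. The bound $B$ in that theorem
is an assumption, and syntactic criteria that guarantee it would be useful.
Finally, Lemma~\ref{lem:corner} depends on linearity, so our proofs do not
cover rewards that are nonlinear in the storage time.

\begin{thebibliography}{99}

\bibitem{AM09} P.~A. Abdulla and R.~Mayr. Minimal cost
reachability/coverability in priced timed Petri nets. In \emph{FOSSACS}, 2009.

\bibitem{AM13} P.~A. Abdulla and R.~Mayr. Priced timed Petri nets.
\emph{Logical Methods in Computer Science}, 9(4:10), 2013. arXiv:1307.2570.

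\bibitem{AN01} P.~A. Abdulla and A.~Nyl\'en. Timed Petri nets and BQOs. In
\emph{ICATPN}, 2001.

\bibitem{AD94} R.~Alur and D.~L. Dill. A theory of timed automata.
\emph{Theoretical Computer Science}, 126(2), 1994.

\bibitem{ALP01} R.~Alur, S.~La Torre and G.~J. Pappas. Optimal paths in
weighted timed automata. In \emph{HSCC}, 2001.

\bibitem{BFH01} G.~Behrmann, A.~Fehnker, T.~Hune, K.~G. Larsen, P.~Pettersson,
J.~Romijn and F.~Vaandrager. Minimum-cost reachability for priced timed
automata. In \emph{HSCC}, 2001.

\bibitem{BLPRS17} H.~Boucheneb, D.~Lime, B.~Parquier, O.~H. Roux and
C.~Seidner. Optimal reachability in cost time Petri nets. In \emph{FORMATS},
2017.

\bibitem{BBBR07} P.~Bouyer, T.~Brihaye, V.~Bruy\`ere and J.-F. Raskin. On the
optimal reachability problem of weighted timed automata. \emph{Formal Methods
in System Design}, 31(2), 2007.

\bibitem{BDG11} T.~Brihaye, L.~Doyen, G.~Geeraerts, J.~Ouaknine, J.-F. Raskin
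and J.~Worrell. On reachability for hybrid automata over bounded time. In
\emph{ICALP}, 2011.

\bibitem{Buc60} J.~R. B\"uchi. Weak second-order arithmetic and finite
automata. \emph{Z. Math. Logik Grundlagen Math.}, 6, 1960.

\bibitem{CLLLM21} W.~Czerwi\'nski, S.~Lasota, R.~Lazi\'c, J.~Leroux and
F.~Mazowiecki. The reachability problem for Petri nets is not elementary.
\emph{Journal of the ACM}, 68(1), 2021.

\bibitem{CO21} W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector
addition systems is Ackermann-complete. In \emph{FOCS}, 2021.

\bibitem{FSSW18} M.~Fr\"anzle, M.~Shirmohammadi, M.~Swaminathan and
J.~Worrell. Costs and rewards in priced timed automata. In \emph{ICALP}, 2018.
arXiv:1803.01914.

\bibitem{GS92} S.~M. German and A.~P. Sistla. Reasoning about systems with
many processes. \emph{Journal of the ACM}, 39(3), 1992.

\bibitem{GCL25} R.~Guttenberg, W.~Czerwi\'nski and S.~Lasota. Reachability and
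related problems in vector addition systems with nested zero tests. In
\emph{LICS}, 2025. arXiv:2502.07660.

\bibitem{HSS12} S.~Haddad, S.~Schmitz and Ph.~Schnoebelen. The
ordinal-recursive complexity of timed-arc Petri nets, data nets, and other
enriched nets. In \emph{LICS}, 2012.

\bibitem{HJ94} D.~Hauschildt and M.~Jantzen. Petri net algorithms in the
theory of matrix grammars. \emph{Acta Informatica}, 31, 1994.

\bibitem{HMP92} T.~A. Henzinger, Z.~Manna and A.~Pnueli. What good are digital
clocks? In \emph{ICALP}, 1992.

\bibitem{Hig52} G.~Higman. Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc. (3)}, 2, 1952.

\bibitem{Las22} S.~Lasota. Improved Ackermannian lower bound for the Petri
nets reachability problem. In \emph{STACS}, 2022.

\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not
primitive recursive. In \emph{FOCS}, 2021.

\bibitem{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}.
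Prentice-Hall, 1967.

\bibitem{ORW09} J.~Ouaknine, A.~Rabinovich and J.~Worrell. Time-bounded
verification. In \emph{CONCUR}, 2009.

\bibitem{Rei08} K.~Reinhardt. Reachability in Petri nets with inhibitor arcs.
\emph{Electronic Notes in Theoretical Computer Science}, 223, 2008.

\bibitem{Sch16} S.~Schmitz. Complexity hierarchies beyond elementary.
\emph{ACM Transactions on Computation Theory}, 8(1), 2016.

\bibitem{VFC99} V.~Valero Ruiz, D.~de Frutos Escrig and F.~Cuartero G\'omez.
On non-decidability of reachability for timed-arc Petri nets. In \emph{PNPM},
1999.

\bibitem{VJ85} R.~Valk and M.~Jantzen. The residue of vector sets with
applications to decidability problems in Petri nets. \emph{Acta Informatica},
21, 1985.

\bibitem{VO26} I.~Vialard and J.~Ouaknine. Approximating the value of
time-bounded weighted timed games. arXiv:2610.21487, 2026.

\end{thebibliography}
\end{document}
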